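\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf The modality of parabolic conjugation on varieties of nilpotent matrices}
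\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parabolic subgroup $P$ of $\GL_n(\C)$ acts by conjugation on the matrices $N$ with $N^x=0$, and it is known when this action has finitely many orbits. We determine its modality, the largest number of parameters in a family of orbits, by a closed formula valid for all $P$, all $n$ and all $x\geq5$. We also compute the modality of every $P$ on a single nilpotent orbit, provided that at most one Jordan block has size less than $5$, or that the average block size is at least $8$. For $x=3,4$ we prove the formula for an explicit range of parabolic subgroups and give bounds for the others. In both degrees the formula can fail by an amount quadratic in $n$. The main tool is an estimate for Hecke operators on a nilpotent orbit over a local field.
\end{abstract}

\section{Introduction}

A finiteness criterion for a group action decides whether continuous families of orbits exist. The \emph{modality} of the action measures how many parameters such a family can have. It vanishes exactly when there are finitely many orbits.

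Let $P\neq\GL_n$ be a parabolic subgroup of $\GL_n=\GL_n(\C)$, acting by conjugation on $\N_n^{(x)}=\{N\mid N^x=0\}$. Following work of A.~Melnikov \cite{Me} and of M.~Boos and M.~Reineke \cite{BR} on $x=2$, Boos \cite{B1,B2} gave a finiteness criterion for this action. In its final form, due to G.~Bellamy and Boos \cite[Section 4]{BB}, it reads as follows for $x\leq n$. There are finitely many orbits if and only if $x\leq2$, or $x=3$ and $P$ is maximal, or $P$ has block sizes $(1,n-1)$ or $(n-1,1)$. The last case, which is missing in \cite{B1}, is the enhanced nilpotent cone of \cite{AH,Tr}.

For a Borel subgroup, the modality equals the complexity by a theorem of E.~Vinberg \cite{Vi}, and D.~Panyushev has computed the complexity of nilpotent orbits \cite{Pa1,Pa2}. For other parabolic subgroups the largest family need not be the generic one. To our knowledge, no formula for the modality was available for them.

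In this work we give such a formula. Let $b_1\geq b_2\geq\dots\geq b_p$ be the block sizes of $P$, arranged by size, and put
\begin{equation}\label{E}
\delta=\min\bigl(n-b_1,\ 2\fl{n/x}+1\bigr),\qquad
E(P,x)=\dim\GL_n/P+1-n\delta+x\fl{\delta^2/4}.
\end{equation}
Our main result, Theorem \ref{main}, is that
\[\md\bigl(P:\N_n^{(x)}\bigr)=E(P,x)\qquad\text{for all $P$, all $n$ and all $x\geq5$.}\]
Theorem \ref{orbits} gives a corresponding formula for single nilpotent orbits.

In Section \ref{trans} we translate the problem into one about the action of a smaller general linear group on chains of lattices. This rests on the classical description of automorphism orbits in a torsion module by heights \cite{Kap,CDP}. In Section \ref{fixed} we bound the dimension of the variety of chains fixed by a nilpotent matrix. Counting such lattices is also a step in A.~Mellit's work \cite{Mel}. Here we write the count as a matrix coefficient and estimate it by the majorization principle of C.~Herz \cite{He}, using an intermediate subgroup as in Y.~Benoist and T.~Kobayashi \cite{BK}. The formulas are deduced in Section \ref{formula}, along the lines of V.~Kac's count of parameters for quiver representations \cite{Kac}.

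Section \ref{small} treats $x=3,4$. We prove the formula when $3b_2\leq(x-2)\delta$, and we show that the bound $5$ in the main theorem cannot be lowered. For $x=3,4$ and $3b_2>(x-2)\delta$ we obtain bounds only, and we leave the exact value open.

\section{Theoretical background}

We write $\eps(d)\in\{0,1\}$ for the residue of $d$ modulo $2$, and
\[\varphi_d(j)=\max_{0\leq i\leq j}i(d-i),\]
the maximum being taken over integers. Thus $\varphi_d(j)=j(d-j)$ for $j\leq\lceil d/2\rceil$, and $\varphi_d(j)=\fl{d^2/4}$ for $j\geq\fl{d/2}$.

The notation $f\ll g$ means $f\leq Cg$ for all large prime powers $q$, with $C$ independent of $q$. If a scheme of finite type over $\mathbf Z$ has $\ll q^r$ points over $\Fq$, then its complex fibre has dimension at most $r$, by the Lang--Weil estimates \cite{LW}.

\subsection{Modality}

Let an algebraic group $H$ act on a complex variety $X$, and let $X_r$ be the union of the orbits of dimension $r$. The \emph{modality} is
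\[\md(H:X)=\max_r\,(\dim X_r-r),\]
see \cite[5.2]{PV}. By Rosenlicht's theorem it is also the largest dimension of a subvariety which meets every orbit in a finite set. These descriptions give the following standard facts.
\begin{itemize}
\item[(M1)] If $\mathfrak h_z\subseteq\mathfrak h$ denotes the Lie algebra of the stabilizer of $z$, then
\[\md(H:X)=\dim\{(y,z)\in\mathfrak h\times X\mid y\in\mathfrak h_z\}-\dim H.\]
\item[(M2)] Let $X\to X'$ be a morphism from an $H$-variety to an $H'$-variety. If the preimage of each $H'$-orbit is a finite union of $H$-orbits, then $\md(H:X)\leq\md(H':X')$.
\item[(M3)] If $H\times H'$ acts on $X$ and $X\to X/H'$ is a principal bundle, then $\md(H\times H':X)=\md(H:X/H')$.
\end{itemize}

\subsection{Invariant subspaces and flags}

A \emph{$y$-module} is a finite-dimensional vector space $M$ with a nilpotent endomorphism $y$. We attach to it the partition $\nu(M)$ with parts $\nu_i=\dim\ker y^i-\dim\ker y^{i-1}$, and the numbers
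\[e(M)=\sum_i\nu_i^2,\qquad m(M)=\nu_1-\nu_2.\]
So $e(M)$ is the dimension of the centralizer of $y$, and $m(M)$ is the number of Jordan blocks of size one. By Hall's theorem \cite[II (4.3)]{Mac}, the number of filtrations of $M$ over $\Fq$ with successive quotients isomorphic to $M_1,\dots,M_r$ is
\begin{equation}\label{hall}
\ll q^{\frac12\left(e(M)-\sum_i e(M_i)\right)}.
\end{equation}
Over $\C$, the exponent bounds the dimension of the variety of such filtrations.

\begin{lemma}\label{ext}
Let $0\to U\to M\to U'\to0$ be an exact sequence of $y$-modules. Then
\[e(M)\leq e(U\oplus U')\leq2e(M)-m(M)^2,\]
and $2e(U)+2e(U')\geq e(U\oplus U')+\eps(\dim M)$.
\end{lemma}
\begin{proof}
The subspace $y^iM\cap U$ has codimension $\rk(y^i|U')$ in $y^iM$. Hence
\[\rk(y^{2i}|M)\leq\rk(y^i|U)+\rk(y^i|U')\leq\rk(y^i|M).\]
With $\nu=\nu(M)$, this says that $\nu\trianglelefteq\nu(U)+\nu(U')\trianglelefteq(\nu_1+\nu_2,\nu_3+\nu_4,\dots)$ in the dominance order. The sum of squares increases along this order, and
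\[\sum_i(\nu_{2i-1}+\nu_{2i})^2=2e(M)-\sum_i(\nu_{2i-1}-\nu_{2i})^2.\]
This proves the first assertion. The second follows from the parallelogram law, since $\nu(U)\neq\nu(U')$ if $\dim M$ is odd.
\end{proof}

Now let $y$ be an arbitrary endomorphism of $\C^n$, with $s(y)$ distinct eigenvalues. Its generalized eigenspaces are modules for its nilpotent part. Let $\nu(y)$ be the concatenation of their partitions, and put $e(y)=\sum_i\nu_i(y)^2$.

For a composition $b$ of $n$ (zero parts are allowed), let $\Fl_b$ be the variety of flags whose successive quotients have dimensions $b_1,b_2,\dots$. Let $\Fl_b^y$ be the subvariety of $y$-stable flags, and put $\gamma_b(y)=\dim\Fl_b-\dim\Fl_b^y$.

\begin{lemma}\label{flags}
We have
\begin{equation}\label{gamma}
2\gamma_b(y)=\min_C\Bigl(n^2-e(y)-\sum_jb_j^2+\sum_{i,j}c_{ij}^2\Bigr),
\end{equation}
where $C=(c_{ij})$ runs over the non-negative integer matrices with row sums $\nu(y)$ and column sums $b$. Furthermore:
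\begin{enumerate}
\item $\gamma_b(y)$ does not depend on the order of the $b_j$. It does not increase if two parts $b_j\geq b_{j'}\geq1$ are replaced by $b_j+1$ and $b_{j'}-1$.
\item $\gamma_b(y)\geq\dfrac{n-\max_j b_j}{2n}\,\bigl(n^2-e(y)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Formula (\ref{gamma}) says that $\dim\Fl_b^y=\max_C\frac12(e(y)-\sum c_{ij}^2)$. This is clear for semisimple $y$. Adding $\tau\diag(1,\dots,r)$ to each Jordan block of size $r$ exhibits any $y$ as a limit of semisimple endomorphisms with eigenvalue multiplicities $\nu(y)$. So ``$\geq$'' holds by semicontinuity.

For ``$\leq$'' we may assume that $y$ is nilpotent. By (\ref{hall}), the flags with quotients $M_1,M_2,\dots$ form a variety of dimension at most $\frac12(e(y)-\sum c_{ij}^2)$, where $C$ has the columns $\nu(M_j)$. The row sums of this matrix dominate $\nu(y)$. Hence they can be turned into $\nu(y)$ by repeatedly moving a unit from a row to a row of smaller sum. Each move can be made in a column where the first of the two rows has the larger entry, and then $\sum c_{ij}^2$ does not increase.

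1. Moving a unit in row $i$ from column $j'$ to column $j$ changes the bracket in (\ref{gamma}) by $2(c_{ij}-c_{ij'})-2(b_j-b_{j'})$. The sum of $c_{ij}-c_{ij'}$ over the rows with $c_{ij'}>0$ is at most $b_j-b_{j'}$, which is non-negative. So the change is $\leq0$ for one of these rows.

2. The vector $\nu(y)/n$ is a convex combination of the non-zero columns $C_j/b_j$, with weights $b_j/n$. By convexity,
\[\frac{n^2-e(y)}{n^2}\ \geq\ \sum_j\frac{b_j^2-\|C_j\|^2}{nb_j}\ \geq\ \frac1{n\max_j b_j}\sum_j\bigl(b_j^2-\|C_j\|^2\bigr).\]
Insert this into (\ref{gamma}).
\end{proof}

\subsection{Hecke operators}\label{hecke}

Let $F=\Fq((t))$, $\oo=\Fq[[t]]$, $G=\GL_d(F)$ and $K=\GL_d(\oo)$, with Haar measure such that $K$ has volume $1$. For $0\leq j\leq d$ let $T_j$ be the characteristic function of $K\diag(t,\dots,t,1,\dots,1)K$, with $j$ entries $t$. It acts on every unitary representation $\pi$ of $G$. Its norm $\|T_j\|_\pi$ equals its norm on the $K$-fixed vectors. Induction is always unitary, and $L^2(G/H)=\Ind_H^G1$. We use two facts.
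\begin{itemize}
\item[(H1)] (Herz \cite{He}; see also \cite[3.1]{BK}.) For closed subgroups $H\subseteq H'$ of $G$,
\[\|T_j\|_{L^2(G/H)}\leq\|T_j\|_{L^2(G/H')}.\]
Indeed, $L^2(G/H)=\Ind_{H'}^GL^2(H'/H)$. Replacing a section by its pointwise norm preserves its $L^2$-norm and does not decrease the absolute values of matrix coefficients.
\item[(H2)] (The Satake transform \cite{Ca}, \cite[V.3]{Mac}.) Let $Q$ be a standard parabolic subgroup with Levi factor $\prod_a\GL_{n_a}(F)$, and let $\tau$ be a unitary representation of this factor. The $K$-fixed vectors of $\Ind_Q^G\tau$ are isometrically identified with the $\prod_a\GL_{n_a}(\oo)$-fixed vectors of $\tau$. On them, $T_j$ acts as
\[\sum_{\sum_a j_a=j}q^{\frac12\left(j(d-j)-\sum_aj_a(n_a-j_a)\right)}\prod_aT^{(a)}_{j_a},\]
where $T^{(a)}_{j_a}$ is the corresponding operator of the factor $\GL_{n_a}(F)$.
\end{itemize}
Take $H=1$ and a Borel subgroup for $H'$. This gives the first of the bounds
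\begin{equation}\label{two}
\|T_j\|_{L^2(G)}\ll q^{j(d-j)/2},\qquad\|T_j\|_\pi\ll q^{j(d-j)}\quad\text{for all }\pi.
\end{equation}
The second holds because the support of $T_j$ has volume $\ll q^{j(d-j)}$.

\section{Translation to chains of lattices}\label{trans}

Let $V=\C^n$, and let $\Orb_\lambda$ be the orbit of nilpotent matrices of Jordan type $\lambda$. We denote the transposed partition by $\mu=(\mu_1,\mu_2,\dots)$. Fix $N\in\Orb_\lambda$, and let $H\subseteq\GL_n$ be its centralizer. The Lie algebra $\mathfrak h$ of $H$ is the algebra of matrices commuting with $N$. If $P$ has block sizes $b$, then (M3) gives
\[\md(\lambda,b):=\md(P:\Orb_\lambda)=\md(\GL_n:\Orb_\lambda\times\Fl_b)=\md(H:\Fl_b).\]

\begin{lemma}\label{mono}
The number $\md(\lambda,b)$ does not depend on the order of the parts of $b$. Suppose that $b_1\geq b_2\geq\dots\geq b_p$ and $1\leq\delta\leq n-b_1$. Then there is a composition $c$ of $\delta$, with all parts at most $b_2$, such that $b'=(c,n-\delta)$ satisfies
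\[\md(\lambda,b)-\dim\Fl_b\ \leq\ \md(\lambda,b')-\dim\Fl_{b'}.\]
\end{lemma}
\begin{proof}
Divide $\mathfrak h$ into the finitely many constructible sets $S$ on which $\nu(y)$ is constant up to order. By (\ref{gamma}), $\gamma_b$ is constant on each of them, and (M1) yields
\[\md(\lambda,b)-\dim\Fl_b=\max_S\bigl(\dim S-\gamma_b(S)\bigr)-\dim H.\]
Now move $n-b_1-\delta$ units from the other parts of $b$ to the largest one, and apply Lemma \ref{flags}(1).
\end{proof}

Let $W=\C^d$ and $L_0=W\otimes\C[[t]]$. For $\jj=(j_1,\dots,j_k)$ with $0\leq j_i\leq d$, let $Z_\jj$ be the variety of chains of $\C[[t]]$-lattices
\[L_0\supseteq L_1\supseteq\dots\supseteq L_k,\qquad tL_{i-1}\subseteq L_i,\qquad\dim L_{i-1}/L_i=j_i.\]
It is an iterated Grassmann bundle, with fibres of dimensions $j_i(d-j_i)$, and $\GL(W)$ acts on it. For $y\in\End(W)$, let $Z_\jj^y$ be the subvariety of chains of $y$-stable lattices.

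We regard $V$ as a $\C[[t]]$-module, with $t$ acting by $N$, and we fix $k\geq\lambda_1$. A linear map $f\colon W\to V$ extends to a homomorphism $\tilde f\colon L_0\to V$. The lattices
\[L_i(f)=\tilde f^{-1}(t^iV),\qquad0\leq i\leq k,\]
form a chain in some $Z_\jj$. Here $j_i\leq\mu_i$, because $L_{i-1}(f)/L_i(f)$ embeds into $t^{i-1}V/t^iV$. The next lemma is a form of the classical result on heights \cite{Kap,CDP}.

\begin{lemma}\label{heights}
Two maps $f,f'\in\Hom(W,V)$ have the same chain if and only if they lie in the same $H$-orbit.
\end{lemma}
\begin{proof}
The chain is clearly $H$-invariant. Suppose that the two chains agree, and let $U=\im\tilde f$. Since $L_k(f)=\ker\tilde f$, we have $\tilde f'=g\tilde f$ for a homomorphism $g\colon U\to V$, and $g(U\cap t^iV)\subseteq t^iV$ for all $i$.

Write $V$ as a direct sum of cyclic modules. The component of $g$ in a summand $\C[t]/(t^r)$ vanishes on $U\cap t^rV$, so it is defined on a submodule of $V/t^rV$. It extends to $V/t^rV$, because the ring $\C[t]/(t^r)$ is self-injective. Thus $g$ extends to $V$, and $f'\in\mathfrak hf$.

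By symmetry, $\mathfrak hf=\mathfrak hf'$. Since $H$ is dense in $\mathfrak h$, both $Hf$ and $Hf'$ are dense orbits in this vector space. Hence they coincide.
\end{proof}

\begin{proposition}\label{translate}
Let $c$ be a composition of $d$ and $b=(c,n-d)$. Then
\[\md(\lambda,b)\leq\max_{\jj,\,y}\bigl(\dim Z_\jj^y+\dim\Fl_c^y+s(y)-e(y)\bigr),\]
where $y\in\End(W)$ and $j_i\leq\mu_i$ for all $i$.
\end{proposition}
\begin{proof}
The pairs consisting of an injective map $f\colon W\to V$ and a flag in $\Fl_c$ form a principal $\GL(W)$-bundle over $\Fl_b$. On the locally closed set of pairs with a given $\jj$, the chain of $f$ and the flag define an equivariant morphism to $Z_\jj\times\Fl_c$. By Lemma \ref{heights}, the preimage of a $\GL(W)$-orbit is empty or a single orbit of $H\times\GL(W)$. So (M2) and (M3) give
\[\md(\lambda,b)\leq\max_\jj\md\bigl(\GL(W):Z_\jj\times\Fl_c\bigr).\]
The endomorphisms which have the Jordan form of $y$, up to a change of the distinct eigenvalues, form a set of dimension $d^2-e(y)+s(y)$. Their fixed loci are all isomorphic, and there are finitely many such sets. The claim follows from (M1).
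\end{proof}

Lower bounds come from gradings, by the tangent space argument of R.~Richardson \cite{Ri}.

\begin{lemma}\label{graded}
Let $V=\bigoplus_i V_i$, $G_0=\prod_i\GL(V_i)$ and $r\in\{0,1\}$. Let $X$ be a $\GL_n$-stable subvariety of $\End(V)\times\Fl_b$. Let $X_0\subseteq X$ be a $G_0$-stable subvariety consisting of pairs of an endomorphism of degree $r$ and a flag of graded subspaces. Then $\md(\GL_n:X)\geq\md(G_0:X_0)$.
\end{lemma}
\begin{proof}
Let $\tau\in\C^*$ act on pairs through the grading, followed by multiplication of the endomorphism with $\tau^{-r}$. This action fixes $X_0$ pointwise and preserves every $\GL_n$-orbit which meets $X_0$. At a fixed point $z$ of such an orbit, the tangent space of the fixed locus in the orbit is $(\mathfrak{gl}_n\cdot z)^{\C^*}=\mathfrak g_0\cdot z$. So all $G_0$-orbits in this fixed locus are open, and there are finitely many of them. Apply (M2).
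\end{proof}

\section{Chains fixed by a nilpotent matrix}\label{fixed}

In this section $y$ is a nilpotent endomorphism of $W$. We abbreviate $e=e(W)$, $m=m(W)$ and $\eps=\eps(d)$.

\begin{proposition}\label{key}
Let $\jj=(j_1,\dots,j_k)$.
\begin{enumerate}
\item For every $k$, \ $\dim Z_\jj^y\leq\frac12\sum_i\bigl(j_i(d-j_i)+\varphi_m(j_i)\bigr)$.
\item For $k\in\{3,4,5\}$, \ $\dim Z_\jj^y\leq\frac{k+1}6\,e+\frac{k-2}{12}\,d^2-\frac{k+2}8\,\eps$.
\end{enumerate}
\end{proposition}

We put $y$ in Jordan form. Then $Z_\jj^y$ is defined over $\mathbf Z$, and it suffices to bound the number of its $\Fq$-points. For the rest of the section we therefore work over $\Fq$, with the notation of Subsection \ref{hecke} and $L_0=\oo^d$.

\subsection{The count as a matrix coefficient}

Let $\mathcal X\subseteq\mathfrak{gl}_d(F)$ be the $G$-conjugacy class of $y$. Let $\mathfrak n$ be the nilradical of the standard parabolic subalgebra with block sizes $\nu(W)$. The generic elements of $\mathfrak n$ are conjugate to $y$. By R.~Howe \cite{Ho}, the formula
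\[\int f\,d\sigma=\int_K\int_{\mathfrak n(F)}f(gYg^{-1})\,dY\,dg\]
defines a $G$-invariant measure $\sigma$ on $\mathcal X$. We give $\mathfrak n(\oo)$ volume $1$.

We view a $K$-invariant function $f$ on $\mathcal X$ as a $G$-invariant function of pairs $(Y,L)$, where $Y\in\mathcal X$ and $L\subseteq F^d$ is a lattice, by $f(Y,gL_0)=f(g^{-1}Yg)$. Then
\[T_jf(Y,L)=\sum_{L'}f(Y,L'),\]
where the sum runs over $tL\subseteq L'\subseteq L$ with $\dim L/L'=j$. Scalars act trivially on $\mathcal X$, so $T_j^*=T_{d-j}$ on $L^2(\mathcal X)$.

Let $u$ be the characteristic function of the pairs with $YL\subseteq L$. Let $u_0\leq u$ be that of the pairs for which, in addition, $L/tL\cong W$ as a $y$-module, where $Y$ plays the role of $y$ on $L/tL$. Clearly $\|u\|=1$.

For a pair in the support of $u_0$, each power $Y^i$ has the same rank on $L$ and on $L/tL$. So $L\cap\ker Y^i$ maps onto the kernel of $Y^i$ on $L/tL$, and a Jordan basis of $L/tL$ lifts to a Jordan basis of $L$. Hence all these pairs are conjugate to $(y,L_0)$, and
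\begin{equation}\label{eval}
\langle f,u_0\rangle=\|u_0\|^2f(y,L_0)
\end{equation}
for every $K$-invariant $f\in L^2(\mathcal X)$.

Let $M$ be a $y$-module of dimension $d$. The measure of the set of $Y\in\mathfrak{gl}_d(\oo)$ whose reduction is isomorphic to $M$ equals the proportion $\rho(M)$ of matrices of type $M$ in $\mathfrak n(\Fq)$. Count the pairs of a matrix of type $M$ and a stable flag of type $\nu(W)$ on whose quotients the matrix vanishes. By (\ref{hall}), there are $\ll q^{d^2-e(M)}q^{(e(M)-e)/2}$ of them. On the other hand, there are at least $q^{(d^2-e)/2}$ flags, and $|\mathfrak n(\Fq)|=q^{(d^2-e)/2}$. Therefore
\begin{equation}\label{prop}
\rho(M)\ll q^{-(e(M)-e)/2}.
\end{equation}
Every type $M\not\cong W$ occurring in $\mathfrak n$ has $e(M)>e$. Thus $\|u_0\|^2=\rho(W)$ tends to $1$ as $q\to\infty$.

Finally, define operators on the $K$-invariant part of $L^2(\mathcal X)$ by
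\[A_jf=u\cdot T_j(u\cdot f),\qquad A=\sum_{j=0}^dA_j.\]
They preserve non-negative functions, and $A$ is self-adjoint. By (\ref{eval}),
\begin{equation}\label{count}
|Z_\jj^y(\Fq)|\ \ll\ \langle A_{j_1}\cdots A_{j_k}u,u_0\rangle\ \leq\ \langle A^ku,u_0\rangle.
\end{equation}

\subsection{Three norm estimates}

\begin{lemma}\label{normA}
$\|A_j\|\ll q^{\frac12(j(d-j)+\varphi_m(j))}$. In particular, $\|A\|\ll q^{(d^2+m^2-\eps)/8}$.
\end{lemma}
\begin{proof}
Let $G_y$ be the centralizer of $y$ in $G$, so that $L^2(\mathcal X)=L^2(G/G_y)$. Let $m_r$ be the number of Jordan blocks of size $r$; thus $m_1=m$. The subspaces
\[\ker y^{a-1}+(\ker y^a\cap\im y^i)\subseteq F^d,\qquad a\geq1,\ i\geq0,\]
form a $G_y$-stable flag. The map $y^{a-1}$ identifies the quotient of the term $(a,i)$ by the term $(a,i+1)$ with the space
\[(\ker y\cap\im y^{r-1})/(\ker y\cap\im y^r),\qquad r=a+i,\]
which has dimension $m_r$. So the stabilizer $Q$ of the flag has Levi factor
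\[\Lambda=\prod_r\GL_{m_r}(F)^r,\]
and the image of $G_y$ in $\Lambda$ lies in the diagonal subgroup $D=\prod_r\GL_{m_r}(F)$.

Let $H'$ be the preimage of $D$ in $Q$. By (H1), it suffices to bound the norm of $T_j$ on
\[L^2(G/H')=\Ind_Q^GL^2(\Lambda/D).\]
Consider one factor $\GL_{m_r}(F)$ of $\Lambda$ with $r\geq2$. Normalizing another one of the $r$ coordinates to be $1$ identifies $\GL_{m_r}(F)^r/\GL_{m_r}(F)$ with $\GL_{m_r}(F)^{r-1}$, and our factor acts by left translation on one coordinate. Hence it acts on $L^2(\Lambda/D)$ by a multiple of its regular representation.

We now estimate each term in (H2). For the factors with $r\geq2$ we use the first bound in (\ref{two}), and for the single factor $\GL_m(F)$ with $r=1$ we use the second. The term then has norm $\ll q^{\frac12(j(d-j)+i(m-i))}$, where $i\leq j$ is the index at the factor with $r=1$.
\end{proof}

\begin{lemma}\label{normu}
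$\|Au\|^2\ll q^{(e-\eps)/2}$.
\end{lemma}
\begin{proof}
If $YL\subseteq L$, then $Au(Y,L)$ is the number of submodules of $M=L/tL$. By (\ref{hall}) and Lemma \ref{ext}, this number is $\ll q^{(e(M)-\eps)/4}$. Square this bound, multiply by (\ref{prop}) and sum over the finitely many types $M$.
\end{proof}

\begin{lemma}\label{normu0}
$\|A^2u_0\|^2\ll q^{\frac32e-\frac12m^2-\eps}$.
\end{lemma}
\begin{proof}
We have $\|A^2u_0\|^2=\langle A^4u_0,u_0\rangle$. By (\ref{eval}), this is at most the number of $y$-stable chains $L_0\supseteq\dots\supseteq L_4$, with $tL_i\subseteq L_{i+1}$, such that $L_4/tL_4\cong W$. For such a chain put
\[M_i=L_i/tL_i,\qquad U_i=L_{i+1}/tL_i,\qquad U_i'=L_i/L_{i+1},\qquad e_i=e(M_i).\]
There are exact sequences
\[0\to U_i\to M_i\to U_i'\to0,\qquad0\to U_i'\xrightarrow{\,t\,}M_{i+1}\to U_i\to0.\]
Fix the isomorphism types of all these modules, and let $s_i=e(U_i)+e(U_i')$. Choosing the lattices one after the other, we find by (\ref{hall}) that the number of chains is $\ll q^\kappa$, where
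\[\kappa=\tfrac12\sum_{i=0}^3(e_i-s_i).\]
Lemma \ref{ext} gives $2s_i\geq\max(e_i,e_{i+1})+\eps$. We use this with $e_1,e_2,e_2,e_3$ for $i=0,1,2,3$, respectively, and obtain
\[\kappa\leq\tfrac12e+\tfrac14(e_1+e_3)-\eps.\]
Since $M_0\cong W$, the same lemma gives $e_1\leq e(U_0\oplus U_0')\leq2e-m^2$. Since $M_4\cong W$, it also gives $e_3\leq e(U_3\oplus U_3')\leq2e-m^2$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Part 1 follows from (\ref{count}) and Lemma \ref{normA}.

For part 2 we use that $A$ is self-adjoint and that $u_0\leq u$. This gives the two estimates
\begin{align*}
\langle A^ku,u_0\rangle&\leq\langle A^ku,u\rangle\leq\|A\|^{k-2}\,\|Au\|^2,\\
\langle A^ku,u_0\rangle&=\langle A^{k-3}Au,A^2u_0\rangle\leq\|A\|^{k-3}\,\|Au\|\,\|A^2u_0\|.
\end{align*}
By (\ref{count}) and the three lemmas,
\begin{align*}
\dim Z_\jj^y&\leq\tfrac12e+\tfrac{k-2}8d^2+\tfrac{k-2}8m^2-\tfrac{k+2}8\eps,\\
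\dim Z_\jj^y&\leq e+\tfrac{k-3}8d^2-\tfrac{5-k}8m^2-\tfrac{k+3}8\eps.
\end{align*}
Take the convex combination with weights $\frac{5-k}3$ and $\frac{k-2}3$. The terms with $m^2$ cancel, and the asserted bound follows.
\end{proof}

\section{A formula for the modality}\label{formula}

We return to the complex numbers. For $d\geq1$ put
\[E_d(\lambda)=1-nd+\sum_i\varphi_d(\mu_i).\]
If $d\geq2\mu_1-1$, then $\varphi_d(\mu_i)=\mu_i(d-\mu_i)$ for all $i$. Hence
\begin{equation}\label{stable}
E_d(\lambda)=1-\sum_i\mu_i^2\qquad\text{for all }d\geq2\mu_1-1.
\end{equation}
We also note that $\dim\Fl_b=\dim\Fl_c+nd-d^2$ if $c$ is a composition of $d$ and $b=(c,n-d)$.

\subsection{Upper and lower bounds}

In this subsection, $c$ is a composition of $d\geq1$ and $b=(c,n-d)$.

\begin{proposition}\label{upper1}
Let $k\in\{3,4,5\}$ and $R=\frac d6\max\bigl(0,\,3\max_jc_j-(k-2)d\bigr)$. Then
\[\md(\lambda,b)\leq\dim\Fl_b+1-nd+k\fl{d^2/4}+\sum_{i>k}\varphi_d(\mu_i)+\lceil R\rceil.\]
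For $k=5$ we always have $R=0$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{translate} with chains of length at least $k$. Forgetting the lattices $L_i$ with $i>k$ is a map whose fibres have dimension at most $\sum_{i>k}\varphi_d(\mu_i)$. So it suffices to show, for all $\jj$ of length $k$ and all $y\in\End(W)$, that the integer
\[I=\dim Z_\jj^y+\dim\Fl_c^y+s(y)-e(y)\]
satisfies
\begin{equation}\label{goal}
I<\dim\Fl_c+2-d^2+k\fl{d^2/4}+R.
\end{equation}
Let $d_1,\dots,d_s$ be the dimensions of the generalized eigenspaces of $y$, and put
\[h(r)=1+\tfrac{k-2}{12}r^2-\tfrac{k+2}8\eps(r).\]
A $y$-stable chain is the direct sum of chains for the generalized eigenspaces. Hence Proposition \ref{key}(2) and Lemma \ref{flags}(2) give
\begin{align*}
\dim Z_\jj^y+s(y)&\leq\tfrac{k+1}6e(y)+\sum_ah(d_a),\\
\dim\Fl_c^y&\leq\dim\Fl_c-\tfrac{5-k}6\bigl(d^2-e(y)\bigr)+R.
\end{align*}
The terms with $e(y)$ cancel in $I$, so that
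\[I\leq\dim\Fl_c-\tfrac{5-k}6d^2+\sum_ah(d_a)+R.\]

We claim that $\sum_ah(d_a)\leq h(d)+\frac{5-k}3$. Replacing two odd numbers $d_a$ by their sum increases the left side, because $\frac{k+2}4>1$. So we may assume that at most one $d_a$ is odd. Then $\sum_{a<a'}d_ad_{a'}\geq2(s-1)^2$, and
\[\sum_ah(d_a)-h(d)=s-1-\tfrac{k-2}6\sum_{a<a'}d_ad_{a'}\leq(s-1)-\tfrac{k-2}3(s-1)^2\leq\tfrac{5-k}3.\]
This proves the claim. Finally,
\[h(d)-\tfrac{5-k}6d^2=1-d^2+k\fl{d^2/4}+\tfrac{k-2}8\eps(d),\]
and $\frac{5-k}3+\frac{k-2}8<1$. This gives (\ref{goal}).
\end{proof}

\begin{proposition}\label{upper2}
If $\sum_i\min(\mu_i,d/2)\geq4d$, then $\md(\lambda,b)\leq\dim\Fl_b+E_d(\lambda)$.
\end{proposition}
\begin{proof}
We first prove a numerical inequality. Let $(d_a)$ be a composition of $d$, let $r_a\geq0$ be integers with $\sum_ar_a\leq r$, and put $\theta=\min(r/d,1/2)$. Then
\begin{equation}\label{num}
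\sum_a\varphi_{d_a}(r_a)\leq\varphi_d(r)-\frac\theta2\Bigl(d^2-\sum_ad_a^2\Bigr).
\end{equation}
This is trivial for $r=0$. For $r\geq d/2$ it follows from $\sum_a\eps(d_a)\geq\eps(d)$. For $0<r<d/2$, write $\varphi_{d_a}(r_a)=i_a(d_a-i_a)$ with $0\leq i_a\leq r_a$. Since $i_ad_a\leq\frac1{2\theta}i_a^2+\frac\theta2d_a^2$, the left side of (\ref{num}) is at most
\[\Bigl(\frac1{2\theta}-1\Bigr)r^2+\frac\theta2\sum_ad_a^2,\]
and this equals the right side.

Now let $y\in\End(W)$ have generalized eigenspaces $W_a$ of dimensions $d_a$, and let $j_i\leq\mu_i$ for all $i$. Decomposing chains as before, we obtain from Proposition \ref{key}(1) that
\[\dim Z_\jj^y\leq\max\ \frac12\sum_i\sum_a\bigl(\varphi_{d_a}(j_{ia})+\varphi_{m(W_a)}(j_{ia})\bigr),\]
where the maximum is taken over the decompositions $j_i=\sum_aj_{ia}$. For each $i$ we apply (\ref{num}) with $r=\mu_i$ twice: to the composition $(d_a)$, and to the composition $\nu(y)$. The latter is possible because $m(W_a)\leq\nu_1(W_a)$. The corresponding numbers $\theta$ have sum at least $4$ by hypothesis. Therefore
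\[\dim Z_\jj^y\leq\sum_i\varphi_d(\mu_i)-\Bigl(d^2-\sum_ad_a^2\Bigr)-\bigl(d^2-e(y)\bigr).\]
Since $d^2-\sum_ad_a^2\geq s(y)-1$, Proposition \ref{translate} gives the result.
\end{proof}

\begin{proposition}\label{lower}
Let $\bar n$ be the sum of the $\fl{d/2}$ largest parts of $\lambda$, or of all parts if there are fewer. If $d=1$ or $\bar n\geq d$, then $\md(\lambda,b)\geq\dim\Fl_b+E_d(\lambda)$.
\end{proposition}
\begin{proof}
For $d=1$ the right side is $0$. Otherwise write $V=V_0\oplus V_1$, where $V_0$ is the sum of the Jordan blocks counted by $\bar n$, and $V_1$ is the sum of the others. The transposed Jordan type of $V_0$ has the parts $\bar\mu_i=\min(\mu_i,\fl{d/2})$.

We apply Lemma \ref{graded} with $r=0$. Let $X_0$ consist of the pairs whose matrix has the given Jordan types on $V_0$ and $V_1$, and whose flag has its $d$-dimensional member inside $V_0$. The group $\GL(V_1)$ is transitive on the matrices on $V_1$, and the scalars of $\GL(V_0)$ act trivially. Hence
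\[\md(\lambda,b)\geq\Bigl(\bar n^2-\sum_i\bar\mu_i^2\Bigr)+\dim\Fl_c+d(\bar n-d)-(\bar n^2-1).\]
The right side equals $\dim\Fl_c+1-d^2+\sum_i\bar\mu_i(d-\bar\mu_i)=\dim\Fl_b+E_d(\lambda)$.
\end{proof}

\subsection{The formulas}

From now on, $P\neq\GL_n$ is a parabolic subgroup whose block sizes, arranged by size, are $b_1\geq b_2\geq\dots\geq b_p$. We put $d=n-b_1$. By Lemma \ref{mono}, the actual order of the blocks plays no role.

\begin{theorem}\label{orbits}
Suppose that
\begin{enumerate}
\item[(a)] at most one part of $\lambda$ is smaller than $5$, or
\item[(b)] the average size of the parts of $\lambda$ is at least $8$.
\end{enumerate}
Then, for every $P$,
\[\md(P:\Orb_\lambda)=\dim\GL_n/P+1-nd+\sum_i\varphi_d(\mu_i).\]
If $d\geq2\mu_1-1$, this equals $\dim\Orb_\lambda-\dim P+1$.
\end{theorem}
\begin{proof}
Condition (a) means $\mu_5\geq\mu_1-1$, and condition (b) means $n\geq8\mu_1$. If $\mu_1\leq\fl{d/2}$, then $\bar n=n$. Otherwise $\bar n\geq5\fl{d/2}$ in both cases, and this is at least $d$ if $d\geq2$. So Proposition \ref{lower} gives the lower bound.

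For the upper bound, put $\delta=\min(d,2\mu_5+1)$ in case (a), and $\delta=\min(d,2\mu_1)$ in case (b). If $\delta<d$, then $\delta\geq2\mu_1-1$. Hence $E_\delta(\lambda)=E_d(\lambda)$ by (\ref{stable}). By Lemma \ref{mono}, it suffices to prove
\[\md(\lambda,b')\leq\dim\Fl_{b'}+E_\delta(\lambda)\]
for all $b'=(c,n-\delta)$.

In case (a) we have $\mu_5\geq\fl{\delta/2}$, so $\varphi_\delta(\mu_i)=\fl{\delta^2/4}$ for $i\leq5$. Thus Proposition \ref{upper1} with $k=5$ is the required bound. In case (b) we have
\[\sum_i\min(\mu_i,\delta/2)\geq\frac{\delta}{2\mu_1}\,n\geq4\delta,\]
so Proposition \ref{upper2} applies. The last assertion follows from (\ref{stable}).
\end{proof}

\begin{theorem}\label{main}
Let $x\geq5$ and $\delta=\min\bigl(n-b_1,\,2\fl{n/x}+1\bigr)$. Then
\[\md\bigl(P:\N_n^{(x)}\bigr)=E(P,x)=\dim\GL_n/P+1-n\delta+x\fl{\delta^2/4}.\]
Explicitly,
\[\md\bigl(P:\N_n^{(x)}\bigr)=\begin{cases}
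\dim\N_n^{(x)}-\dim P+1,&\text{if }d>2\fl{n/x};\\[1ex]
\displaystyle1+x\fl{d^2/4}-d^2+\sum_{2\leq i<j}b_ib_j,&\text{if }d\leq2\fl{n/x}.
\end{cases}\]
The inequality $\md(P:\N_n^{(x)})\geq E(P,x)$ also holds for $x=3,4$.
\end{theorem}
\begin{proof}
The variety $\N_n^{(x)}$ is the union of the finitely many orbits $\Orb_\lambda$ with $\lambda_1\leq x$. For each of them, $\sum_{i>5}\varphi_\delta(\mu_i)\leq(x-5)\fl{\delta^2/4}$. So Lemma \ref{mono} and Proposition \ref{upper1} with $k=5$ give $\md(\lambda,b)\leq E(P,x)$.

For the lower bound let $x\geq3$ and $a=\fl{n/x}$, and let $\Orb_\lambda$ be the dense orbit of $\N_n^{(x)}$. Then $\mu_1,\dots,\mu_x\in\{a,a+1\}$. Since $a\geq\fl{\delta/2}$, we have
\[E_\delta(\lambda)=1-n\delta+x\fl{\delta^2/4}.\]
If $\delta<d$, then $\delta=2a+1\geq2\mu_1-1$, so $E_\delta(\lambda)=E_d(\lambda)$ by (\ref{stable}). If $a<\fl{d/2}$, then $\bar n=n$. Otherwise $\bar n=x\fl{d/2}$, which is at least $d$ for $d\geq2$. Proposition \ref{lower} now gives $\md(\lambda,b)\geq E(P,x)$.

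The explicit form follows from (\ref{stable}) in the first case, and from $\delta=d$ in the second.
\end{proof}

\begin{example}
Let $x\geq5$, let $P$ have block sizes $(n-d,d)$ with $d\leq n/2$, and let $n\geq x\fl{d/2}$. Then the modality is $1+x\fl{d^2/4}-d^2$, independently of $n$. It is $0$ for $d=1$, which is the case of the enhanced nilpotent cone. It is $x-3$ for $d=2$, and $2x-8$ for $d=3$.
\end{example}

\section{The nilpotency degrees 3 and 4}\label{small}

We keep the notation (\ref{E}).

\begin{theorem}\label{threefour}
Let $x\in\{3,4\}$. Then
\[0\ \leq\ \md\bigl(P:\N_n^{(x)}\bigr)-E(P,x)\ \leq\ \Bigl\lceil\tfrac\delta6\max\bigl(0,\,3b_2-(x-2)\delta\bigr)\Bigr\rceil.\]
In particular, $\md(P:\N_n^{(x)})=E(P,x)$ whenever $3b_2\leq(x-2)\delta$.
\end{theorem}
\begin{proof}
The lower bound is part of Theorem \ref{main}. For the upper bound, apply Lemma \ref{mono} and then Proposition \ref{upper1} with $k=x$ to each orbit in $\N_n^{(x)}$.
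\end{proof}

Some restriction on $P$ is necessary here. The following families are graded, so they come from the covering quivers of the kind used in \cite{B1}.

\begin{proposition}\label{sharp}
Let $r\geq1$.
\begin{enumerate}
\item If $n=32r$ and $P$ has two blocks of equal size, then $E(P,4)=1$, but $\md(P:\N_n^{(4)})\geq1+n^2/64$.
\item If $n=72r$ and $P$ has three blocks of equal size, then $E(P,3)=1$, but $\md(P:\N_n^{(3)})\geq1+n^2/72$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\delta=16r$ in the first case and $\delta=48r$ in the second. Both give $E(P,x)=1$.

Write $V=V_1\oplus\dots\oplus V_x$ with $\dim V_i=v_i$. Every endomorphism of degree one lies in $\N_n^{(x)}$. Let $X_0$ consist of the pairs of such an endomorphism and a graded flag whose quotients in each $V_i$ all have dimension $v_i/p$. The scalars act trivially on $X_0$, so Lemma \ref{graded} gives
\[\md\bigl(P:\N_n^{(x)}\bigr)\geq1+\sum_iv_iv_{i+1}+\frac{p-1}{2p}\sum_iv_i^2-\sum_iv_i^2.\]
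For $p=2$ and $v=(6r,10r,10r,6r)$, the right side is $1+16r^2$. For $p=3$ and $v=(21r,30r,21r)$, it is $1+72r^2$.
\end{proof}

Thus the formula of Theorem \ref{main} holds for all $P$ and $n$ exactly when $x\geq5$, among the degrees $x\geq3$. We do not know whether the constants $1/64$ and $1/72$ are optimal.

\end{document}
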